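# Robust Chaos in the Mean-Field Dynamics of Self-Attention Neural Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

An attention layer that reads its own output is a dynamical system whose long-time behaviour is poorly understood. Poc-López and Aguilera derived mean-field equations for such a layer with 1-bit tokens and weights, and observed chaos in simulations with three features and four tokens of context. We prove that this model has a chaotic phase, and we determine how small a chaotic attention network can be. For every number of features $M$ and context length $L\ge2$, except $(M,L)=(1,2)$, there is an open set of parameters for which every orbit in an open trapping region has a positive Lyapunov exponent. In particular, one feature and three tokens suffice. With one feature and two tokens, a chaotic attractor exists for a set of temperatures of positive measure. With one feature, chaos is impossible if the context is a single token or the attention is uniform. Finally, for $N$ spins per token, we show that the mean-field equations are accurate for order $\log N$ steps, and that in the chaotic phase no deterministic forecast improves on this order.

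## 1 Introduction

Transformers [2] generate a sequence by appending each output to their input. What such a loop can do over many steps is a basic question about the architecture. Statistical physics gives one way to approach it, because attention is closely related to retrieval in Hopfield networks [3], whose dynamics can be reduced to a few order parameters [4].

Poc-López and Aguilera [1] carried out this reduction for one attention layer with a softmax output. Their saddle-point calculation gives closed equations in the limit of infinitely many spins. Iterating these equations with three features and four tokens, they found periodic, quasi-periodic and chaotic trajectories. They classified the trajectories by inspection and point counts, and noted that small changes of temperature alter the regime. This leaves open whether chaos occupies a phase, whether attention is responsible for it, and for how long a finite network follows the equations.

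Later studies report chaos in related systems. Mireles James [5] and Gao, Yang and Chen [6] give numerical evidence for attention dynamics indexed by depth. Jones [7] combines numerically observed chaotic attractors in language-model feedback with computer-assisted proofs about periodic orbits. The study [8] certifies a chaotic Cantor subsystem of a different feedback model, and leaves a basin of positive measure unproved. For networks without attention, proofs of chaos go back at least to Wang [9]. To our knowledge, no earlier result gives chaos in an attention model for an open set of initial conditions and an open set of weights.

Here we prove such a result for the model of [1], at every context length $L\ge3$ and already with one feature. We also treat $L=2$, and we determine the order of the prediction horizon at finite size.

The mechanism comes from bifurcation theory. Fixed points with multipliers $(-1,-1,1)$ can produce Lorenz-like attractors [10, 11, 12], and Capiński, Turaev and Zgliczyński [13] proved the existence of the underlying attractor with computer assistance. We use their theorem and a theorem of Berger [14]. Our main task is to show that attention, with its few free coefficients, reaches this bifurcation with the required signs and with all other modes stable.

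Section 2 defines the network, and Section 3 its mean-field map and our notion of chaos. Section 4 states the results. The proofs are in the appendices.

## 2 Attention networks with 1-bit tokens

A token is a vector $x_t\in\{\pm1\}^N$. The network has weight matrices $W^\alpha\in\{\pm1\}^{N\times M}$, $\alpha\in\{q,k,v,o\}$, with rows $W_i^\alpha$. As in [1], the query, key and value overlaps are

$$m_t^\alpha=\frac{1-\epsilon}{N}\sum_iW_i^\alpha x_{i,t}+\epsilon\,\omega^\alpha p_t,\qquad p_t=(-1)^t. \tag{1}$$

Here $p_t$ is the first bit of the positional encoding of [1], $\omega^\alpha\in\{\pm1\}^M$ are its weights, and $0\le\epsilon<1$. Other encodings are discussed after Theorem 1. Attention over the last $L$ tokens gives

$$A_t=\sum_{\tau=0}^{L-1}\pi_\tau\,m^v_{t-\tau},\qquad \pi_\tau\propto\exp\big(\gamma\,m_t^q\cdot m^k_{t-\tau}\big),\qquad\sum_\tau\pi_\tau=1, \tag{2}$$

with $\gamma\ge0$. Given the past, the spins $x_{i,t+1}$ are independent with means $\tanh(\beta W_i^o\cdot A_t)$, where $\beta>0$ is the inverse temperature. The first $L$ tokens form the prompt.

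### 2.1 Order parameters

We group the sites by their row of weights $\kappa=(\kappa^q,\kappa^k,\kappa^v,\kappa^o)\in\{\pm1\}^{4M}$. Let $N_\kappa$ be the size of class $\kappa$ and $\rho_N(\kappa)=N_\kappa/N$. To remove the explicit time dependence, let $s_{\kappa,t}$ be $p_t$ times the average of $x_{i,t}$ over class $\kappa$, and put $h_t=p_t\beta A_{t-1}$. Then

$$\mathbb E[s_{\kappa,t}\mid\text{past}]=\varphi_\kappa(h_t):=\tanh(\kappa^o\cdot h_t),\qquad h_{t+1}=H_{\rho_N}(s_t,\dots,s_{t-L+1}),$$

where

$$H_\rho=-\beta\sum_\tau(-1)^\tau\pi_\tau\,\ell^v(s_{t-\tau}),\qquad\pi_\tau\propto e^{(-1)^\tau\gamma\,\ell^q(s_t)\cdot\ell^k(s_{t-\tau})}, \tag{3}$$

and $\ell^\alpha(s)=(1-\epsilon)\sum_\kappa\rho(\kappa)\kappa^\alpha s_\kappa+\epsilon\omega^\alpha$.

## 3 Mean-field dynamics and chaotic trapping regions

The mean-field equations of [1] replace each $s_t$ by its conditional mean. They define a smooth map on windows $\mathbf h_t=(h_t,\dots,h_{t-L+1})\in\mathbb R^{ML}$:

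$$F(\mathbf h_t)=\Big(H_\rho\big(\varphi(h_t),\dots,\varphi(h_{t-L+1})\big),\,h_t,\dots,h_{t-L+2}\Big). \tag{4}$$

Its continuous parameters are $\beta,\gamma,\epsilon$ and the probability vector $\rho$.

To describe chaos that survives changes of these parameters, we use the cone form of the domination and area-expansion conditions of Turaev and Shilnikov [15].

**Definition.** A nonempty bounded open set $U$ is a *chaotic trapping region* for a $C^1$ map $F$ if some iterate $G=F^n$ maps $\overline U$ into $U$ and the following holds. There are a continuous Riemannian metric and a continuous field of two-dimensional planes $E(x)$ on $\overline U$. Writing $\mathcal K(x)$ for the cone of vectors at angle at most $\pi/4$ from $E(x)$, for every $x\in\overline U$:

- **(P1)** $DG(x)$ maps nonzero vectors of $\mathcal K(x)$ into the interior of $\mathcal K(G(x))$.
- **(P2)** On every plane contained in $\mathcal K(x)$, $DG(x)$ multiplies areas by more than $2$. Areas are measured after orthogonal projection onto $E(x)$ and $E(G(x))$.

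These conditions pass to powers of $G$ and are invariant under smooth changes of coordinates.

**Proposition 1.** *Let $U'\subset U$ be compact. There are $\delta_0,C>0$ and a $C^1$-neighbourhood $\mathcal N$ of $G$ on $\overline U$ whose members all satisfy the definition on $U$. For any $G_1,G_2,\dots\in\mathcal N$, the compositions $G^{(j)}=G_j\circ\dots\circ G_1$ satisfy, for all $x_0\in U'$,*

$$\|DG^{(j)}(x_0)\|\ge C^{-1}2^{j/2}, \tag{5}$$

$$\operatorname{Vol}\big\{x:\ |G^{(i)}x-G^{(i)}x_0|\le\delta_0\ \text{ for }0\le i\le j\big\}\le C\,2^{-j}. \tag{6}$$

By (5), every orbit of $F$ starting in $U$ has top Lyapunov exponent at least $(\log2)/2n$. In particular, $U$ contains no attracting periodic orbit. By (6), the topological entropy is at least $(\log 2)/n$.

## 4 Results

### 4.1 A chaotic phase

**Theorem 1.**

**(a)** *Let $M\ge1$, $L\ge2$ and $(M,L)\ne(1,2)$. For suitable signs $\omega^\alpha$, the set of parameters $(\rho,\beta,\gamma,\epsilon)$ for which $F$ has a chaotic trapping region is open and nonempty. If $M\ge2$ and $L\ge3$, it contains points with $\epsilon=0$.*

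**(b)** *Let $(M,L)=(1,2)$. There are $\rho,\omega^\alpha,\gamma,\epsilon$ such that, for a set of $\beta$ of positive Lebesgue measure, $F$ has a physical Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent.*

**(c)** *Let $M=1$, and suppose that $L=1$ or $\gamma=0$. Then, for all values of the other parameters, every limit point of every orbit is periodic with period dividing $2(L+1)$. The topological entropy is zero.*

A measure is *physical* if it describes the time averages of a set of initial conditions of positive volume. Parts (b) and (c) show that one feature and two tokens is the smallest chaotic attention network. They also show that, with one feature, the chaos is caused by attention.

The last statement of (a) removes the dependence on our choice of positional encoding. Replace $\omega^\alpha p_t$ in (1) by any deterministic sequence with entries in $[-1,1]$. For small $\epsilon$, the dynamics is a small time-dependent perturbation of the map with $\epsilon=0$, so Proposition 1 applies. This covers $M=3$, $L=4$ with the full encoding of [1], for any number of positional bits.

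The idea behind (a) is as follows. With one feature, the linearisation at a fixed point has only three independent coefficients: one for the current token, one for the other even lags, and one for the odd lags. They suffice to place three multipliers at $(-1,-1,1)$. No freedom remains for the other $L-3$ multipliers, but we show that these are always stable. The product of query and key then supplies the quadratic coupling that produces a Lorenz attractor.

### 4.2 Finite size and temporal predictability

Given $U$ and $\eta>0$, call a prompt *admissible* if there is $(h_0,\dots,h_{1-L})\in U$ with $|s_t-\varphi(h_t)|_\infty\le\eta$ for $-L<t\le0$.

**Theorem 2.**

**(a)** *Put $\Gamma=\beta M(1+4\gamma M)$. For any weights and prompt, let $\bar m_t^\alpha$ be the mean-field overlaps computed from that prompt with $\rho=\rho_N$. For any $\zeta>0$, with probability at least $1-6MTe^{-N\zeta^2/2}$,*

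$$|m_t^\alpha-\bar m_t^\alpha|_\infty\le\zeta\,(1+\Gamma+\dots+\Gamma^{t-1}),\qquad 1\le t\le T,\quad\alpha\in\{q,k,v\}.$$

**(b)** *Suppose that $\rho_N\to\rho$, that $\rho$ has full support, and that $F$ has a chaotic trapping region $U$. There are $\eta,\delta,c>0$ such that, for all large $N$, every admissible prompt, every $T\ge1$ and every deterministic sequence $(a_t)$,*

$$\mathbb P\Big(\max_{0\le t\le T}|A_t-a_t|\le\delta\Big)\le N e^{-c\min(T,N)}. \tag{7}$$

*Moreover, $\mathbf h_{jn}\in U$ for all $j\le e^{cN}$, with probability at least $1-e^{-cN}$.*

The open set in Theorem 1(a) contains laws $\rho$ of full support, so (b) applies at all those sizes. For $\Gamma>1$, part (a) gives a vanishing error up to time $c'\log N$, for any $c'<1/(2\log\Gamma)$. Part (b) shows that every forecast fails by time $(2/c)\log N$, even one that uses the weights and the prompt. The prediction horizon in the chaotic phase is therefore of order exactly $\log N$. For comparison, when $\Gamma<1$, part (a) gives any fixed accuracy for a time exponential in $N$.

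## 5 Conclusion

Chaos in the mean-field attention network occupies an open phase. It needs only one feature and three tokens, and with two tokens it still occurs for a positive-measure set of temperatures. In the open phase, a finite network stays in the trapping region for exponentially many steps but can be forecast for only logarithmically many.

These are existence results. We do not estimate the size of the parameter sets or basins, and we do not certify the particular parameters simulated in [1]. Whether $(M,L)=(1,2)$ has an open chaotic phase remains open, as does the existence of SRB measures throughout the phase of Theorem 1(a).

## A Appendix. Properties of chaotic trapping regions.

**Proof of Proposition 1.** The inclusion $G(\overline U)\subset U$ and conditions (P1) and (P2) are strict conditions over compact sets. They therefore hold throughout a $C^1$-neighbourhood of $G$. The image of $E(x_0)$ under $DG^{(j)}$ stays in the cones, and its projected area grows by at least $2^j$. This proves (5).

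The proof of (6) adapts the volume lemma of [16]. Enlarge $U'$ to contain a neighbourhood of $G(\overline U)$, so that the points $x_i=G^{(i)}x_0$ stay in $U'$. Choose $\delta_0$ and $\mathcal N$ small. By uniform continuity, every average of $DG_{i+1}$ over points of the ball $B(x_i,\delta_0)$ then satisfies (P1) and (P2) relative to the cones at $x_i$ and $x_{i+1}$.

Slice the set in (6) by planes parallel to $E(x_0)$. Two distinct points of a slice differ by a nonzero vector of $\mathcal K(x_0)$. By the mean value formula, their $i$-th images differ by a nonzero vector of $\mathcal K(x_i)$. Hence $G^{(j)}$ followed by projection onto $E(x_j)$ is injective on the slice. Its Jacobian is at least $2^j$, and its image lies in a disc of bounded radius. Each slice thus has area $O(2^{-j})$, and Fubini's theorem gives (6). ∎

**Lemma 1.** *Let $G$ satisfy the definition on $U$. Let $\psi$ be $C^1$ with $\psi(\overline U)\subset V$, where $V$ is bounded and open. Then $(x,y)\mapsto(G(x),\psi(x))$ satisfies the definition on $U\times V$.*

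**Proof.** Use the planes $E(x)\times\{0\}$, and multiply lengths in the $y$ direction by a small number $\vartheta$. A vector in the new cone projects into the old cone and has the same $E$-component. This gives (P2). The $y$-component of its image is $O(\vartheta)$ times the $E$-component, so (P1) holds for small $\vartheta$. ∎

We call additional coordinates *passive* if they do not affect the original ones and their initial values are forgotten after finitely many steps. By Lemma 1, adding passive coordinates preserves the existence of a chaotic trapping region.

## B Appendix. Reduction to the Shimizu–Morioka system.

We use the following form of the main theorem of [13], whose terminology is defined in Sections 1.1–1.2 there.

**Theorem A** (Capiński, Turaev and Zgliczyński). *There are $\lambda_1,\lambda_2>0$ for which the flow $\Phi_t$ of*

$$\dot x=y,\qquad\dot y=(1-z)x-\lambda_1y,\qquad\dot z=-\lambda_2z+x^2 \tag{8}$$

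*has a nonempty bounded open set $\mathcal D$ with $\Phi_{t_0}(\overline{\mathcal D})\subset\mathcal D$ for some $t_0>0$, and the following property. Over $\Lambda=\bigcap_j\Phi_{jt_0}(\overline{\mathcal D})$ there is a continuous invariant splitting $E\oplus E'$, with $\dim E=2$, and constants $C,c>0$ such that for $t\ge0$*

$$\|D\Phi_t|_{E'}\|\,\|(D\Phi_t|_E)^{-1}\|\le Ce^{-ct},\qquad|\det D\Phi_t|_E|\ge C^{-1}e^{ct}.$$

Extend the splitting continuously to a neighbourhood of $\Lambda$, and choose a metric making it orthogonal. For a large multiple $t_*$ of $t_0$, the map $\Phi_{t_*}$ satisfies (P1) and (P2) on $\Lambda$, and hence near $\Lambda$. Thus $U_0=\Phi_{it_0}(\mathcal D)$ is a chaotic trapping region for $\Phi_{t_*}$ when $i$ is large.

For recurrences of order three, the next criterion is that of [12], completed in [13]. We prove it for every order.

**Lemma 2.** *Let $x_{t+1}=f_\nu(x_t,\dots,x_{t-d+1})$, $d\ge3$, be a smooth family of scalar recurrences with $f_\nu(0)=0$. Put*

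$$C_\nu(w)=1-\sum_{\tau=0}^{d-1}\partial_\tau f_\nu(0)\,w^{\tau+1},\qquad g(X,Z)=f_0(Z+X,Z-X,Z+X,\dots).$$

*Assume that:*

1. *$C_0(w)=(1+w)^2(1-w)R(w)$, where $R$ has no zero in $|w|\le1$;*
2. *$\nu\mapsto(C_\nu(1),C_\nu(-1),C_\nu'(-1))$ is a submersion at $\nu=0$;*
3. *$g_{XX}\,g_{XZ}>0$ at the origin.*

*Then, for some arbitrarily small $\nu$, the map on windows has a chaotic trapping region whose forward images all lie arbitrarily close to $0$.*

**Proof.** Write the map as $\mathbf x\mapsto\mathcal A_\nu\mathbf x+\mathbf b\,r_\nu(\mathbf x)$. Here $\mathcal A_\nu$ is the companion matrix, $\mathbf b=(1,0,\dots,0)$, and $r_\nu=O(|\mathbf x|^2)$ is scalar.

By assumption 1, $\mathcal A_0$ has a Jordan block of size two at $-1$, a simple eigenvalue $1$, and all other eigenvalues in the open unit disc. The eigenvectors for $-1$ and $1$ are $e_X=(1,-1,1,\dots)$ and $e_Z=(1,1,\dots)$.

The three spectral subspaces depend smoothly on $\nu$. On the two-dimensional one, choose a linear coordinate $X$ with $X(e_X)=1$ at $\nu=0$, and put $Y=-X\circ\mathcal A_\nu-X$. Choose $Z$ on the one-dimensional one, with $Z(e_Z)=1$ at $\nu=0$. In these coordinates $\mathcal A_\nu$ acts by

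$$X'=-(X+Y),\quad Y'=-(Y+\nu_1X+\nu_2Y),\quad Z'=(1+\nu_3)Z,\quad S'=\mathcal A_SS,$$

where $\|\mathcal A_S\|<1$ in a suitable norm. The first two blocks contribute the factor

$$\big[(1+w)^2+\nu_2w(1+w)-\nu_1w^2\big]\big[1-(1+\nu_3)w\big]$$

to $C_\nu$. Assumption 2 therefore lets us use $\nu_1,\nu_2,\nu_3$ as independent parameters.

We need the signs of the components $b_Y,b_Z$ of $\mathbf b$ at $\nu=0$. The first entry of $\mathcal A_0^t\mathbf b$ is $(-1)^t(b_Yt+\text{const})+b_Z+o(1)$. It is also the coefficient of $w^t$ in $1/C_0(w)$. Partial fractions give

$$b_Y=\frac1{2R(-1)},\qquad b_Z=\frac1{4R(1)}.$$

Both are positive, because $R(0)=1$ and $R$ has no zero in $[-1,1]$.

For small $\eta>0$, set

$$(\nu_1,\nu_2,\nu_3)=(\eta^2,-\lambda_1\eta,-\lambda_2\eta),\qquad(X,Y,Z,S)=(\eta^{3/2}x,\ \eta^{5/2}y,\ \eta^2z,\ \eta^{5/2}s).$$

Then $r_\nu=\frac12g_{XX}\eta^3x^2+g_{XZ}\eta^{7/2}xz+O(\eta^4)$. This and all later remainders hold in $C^1$ on bounded sets of the rescaled variables. With $c_1=b_Yg_{XZ}$ and $c_2=b_Zg_{XX}/2$, the map is

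$$\begin{aligned}
x'&=-x-\eta y+O(\eta^{3/2}),\\
y'&=-y-\eta(x-\lambda_1y-c_1xz)+\tfrac12\eta^{1/2}b_Yg_{XX}x^2+O(\eta^{3/2}),\\
z'&=z+\eta(-\lambda_2z+c_2x^2)+O(\eta^{3/2}),\\
s'&=\mathcal A_Ss+O(\eta^{1/2}).
\end{aligned}$$

Since $x'^2=x^2+O(\eta)$, the term of order $\eta^{1/2}$ in $y'$ cancels in the second iterate:

$$(x'',y'',z'')=(x,y,z)+2\eta\,\big(y,\ x-\lambda_1y-c_1xz,\ -\lambda_2z+c_2x^2\big)+O(\eta^{3/2}).$$

Assumption 3 gives $c_1c_2>0$. In the variables $(\sqrt{c_1c_2}\,x,\sqrt{c_1c_2}\,y,c_1z)$, this is an Euler step for (8), with error $O(\eta^{3/2})$.

Iterate this step $\lfloor t_*/2\eta\rfloor$ times. The variable $s$ and its derivatives are contracted to size $O(\eta^{1/2})$. The discrete Gronwall inequality, applied to the orbit and its variational equation, bounds the accumulated error in $(x,y,z)$ by $O(\eta^{1/2})$. The iterate therefore converges in $C^1$ to $(\Phi_{t_*},0)$ on $\overline U_0\times\{|s|\le1\}$.

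Lemma 1 and Proposition 1 give a chaotic trapping region for small $\eta$. All intermediate images are bounded in the rescaled variables, so they shrink to $0$ in the original ones. ∎

## C Appendix. Weights that realise a given recurrence.

For $r\in\{1,2\}$, consider the recurrence on $(-1,1)^r$

$$z_{t+1}=\tanh\Big(\sum_\tau(-1)^\tau\pi_\tau\,v(z_{t-\tau})\Big),\qquad\pi_\tau\propto e^{(-1)^\tau q(z_t)k(z_{t-\tau})}. \tag{9}$$

Here $q,k:\mathbb R^r\to\mathbb R$ and $v:\mathbb R^r\to\mathbb R^r$ are affine, and $\tanh$ acts componentwise.

**Lemma 3.** *Let $M\ge r$. After a change of coordinates, $F$ equals (9) extended by passive coordinates, for suitable parameters, in each of the following cases:*

1. *$q(0)k(0)\ne0$ and $v(0)=b\,\mathbf d$ with $b\ne0$, where $\mathbf d=M$ for $r=1$ and $\mathbf d=(M,M-2)$ for $r=2$. Any sufficiently small $\epsilon>0$ can be used.*
2. *$q,k,v$ are linear, with $\epsilon=0$.*

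**Proof.** Let $\sigma_1=\mathbf 1=(1,\dots,1)$ and $\sigma_2=(1,\dots,1,-1)$. Take $\kappa^o$ uniform on $\{\sigma_1,\dots,\sigma_r\}$, and put $z_j=\tanh(\sigma_j\cdot h)$. Given $\kappa^o=\sigma_j$, choose the other entries of $\kappa$ independently with prescribed means. This makes $\sum_\kappa\rho(\kappa)\kappa^\alpha\varphi_\kappa(h)$ any linear function of $z$ with small enough coefficients.

Since the $\sigma_j$ are linearly independent, there is a matrix $V$ with $\sigma_j\cdot Vz=v_j(z)-v_j(0)$. In case 1, for small $\epsilon$ and suitable $\omega^\alpha=\pm\mathbf 1$, we can arrange

$$\ell^q=\frac{\epsilon\,q(z)}{|q(0)|}\mathbf 1,\qquad\ell^k=\frac{\epsilon\,k(z)}{|k(0)|}\mathbf 1,\qquad\ell^v=-\frac{\epsilon}{|b|}(b\mathbf 1+Vz).$$

With $\beta=|b|/\epsilon$ and $\gamma=|q(0)k(0)|/(M\epsilon^2)$, equation (3) gives (9).

In case 2, take $\ell^q=\vartheta q\mathbf 1$, $\ell^k=\vartheta k\mathbf 1$ and $\ell^v=-\vartheta Vz$ with $\vartheta$ small, and set $\beta=1/\vartheta$, $\gamma=1/(M\vartheta^2)$.

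In both cases, the other $M-r$ components of $h$ never enter $H_\rho$ and leave the window after $L$ steps. They are passive. ∎

## D Appendix. Proof of Theorem 1.

Openness in (a) follows from Proposition 1, because $F$ depends smoothly on the parameters. Sections D.1–D.3 prove the rest of (a), D.4 proves (b), and D.5 proves (c).

### D.1 Context length $L\ge3$

We use (9) with $r=1$. Let $n_e=\lceil L/2\rceil$ and $n_o=\lfloor L/2\rfloor$ count the even and odd lags, and put $\theta=\frac12\log(n_e/n_o)\ge0$. For small $\varsigma>0$, set

$$\chi=\tanh(\theta+\varsigma),\qquad z_*=\tanh\chi>0,\qquad D=1-z_*^2,$$

$$v=1+v_1(z-z_*),\qquad q=\varsigma+q_1(z-z_*),\qquad k=1+k_1(z-z_*).$$

At the constant window $z_*$, the attention weights are $(1+\chi)/2n_e$ on even lags and $(1-\chi)/2n_o$ on odd lags. Hence $\sum_\tau(-1)^\tau\pi_\tau=\chi$, and $z_*$ is a fixed point for all $v_1,q_1,k_1$. We check the three assumptions of Lemma 2 at this point.

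**Linearisation.** The derivative of the argument of $\tanh$ with respect to the score at lag $\tau$ is $\pi_\tau((-1)^\tau-\chi)$. So the linearised recurrence has a coefficient $a_o$ at all odd lags, $a_e$ at all even lags $\tau\ge2$, and $a_0$ at lag $0$, where

$$\begin{aligned}
2n_ea_e&=D\big[(1-\chi^2)\varsigma k_1+(1+\chi)v_1\big],\\
2n_oa_o&=D\big[(1-\chi^2)\varsigma k_1-(1-\chi)v_1\big],\\
a_0-a_e&=D(1-\chi^2)q_1.
\end{aligned} \tag{10}$$

These relations are invertible, so $(a_0,a_e,a_o)$ are free parameters. We choose the base point

$$(a_0,a_e,a_o)=\begin{cases}\left(-1,\ \frac1n,\ \frac1n\right),&L=2n+1,\\[4pt]\left(-\frac{n+1}n,\ \frac{n+1}{n(n-1)},\ \frac1n\right),&L=2n.\end{cases} \tag{11}$$

**Assumption 1 for odd $L$.** Here

$$C_0(w)=(1+w)\Big(1-\frac{w^2+w^4+\dots+w^{2n}}n\Big).$$

By the triangle inequality, the second factor vanishes in the closed unit disc only at $w=\pm1$. Both of these zeros are simple.

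**Assumption 1 for even $L$.** Put $u=w^2$ and $P_j(u)=j-u-\dots-u^j$. Then

$$n(n-1)C_0(w)=(n-1)P_n(u)+(n+1)wP_{n-1}(u).$$

Define

$$Y(u)=\frac1{n-1}\sum_{\xi^n=1,\ \xi\ne1}\frac{1+\xi u}{1-\xi u}.$$

This function has positive real part in the open disc. Also $Y(1)=0$ and $Y'(1)=-(n+1)/6$, by the identity $\sum_{j=1}^{n-1}\sin^{-2}(\pi j/n)=(n^2-1)/3$.

From $\sum_{\xi^n=1}(1-\xi u)^{-1}=n/(1-u^n)$ and $P_{n-1}=P_n-(1-u^n)$ we obtain

$$\frac{2P_n}{1-u^n}=n+1+(n-1)Y,\qquad\frac{2P_{n-1}}{1-u^n}=(n-1)(1+Y).$$

Consequently,

$$\frac{2n}{n+1}\,C_0(w)=(1+w)(1-u^n)\,Y(u)\,\Psi(w),\qquad\Psi(w)=1+\frac1{Y(w^2)}-\frac2{(n+1)(1+w)}. \tag{12}$$

The function $1/Y(w^2)$ has positive real part and is asymptotic to $3/((n+1)(1+w))$ at $w=-1$. Keeping only the atom at $-1$ in its Herglotz representation gives

$$\operatorname{Re}\frac1{Y(w^2)}\ge\frac3{2(n+1)}\operatorname{Re}\frac{1-w}{1+w},\qquad|w|<1.$$

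Since $\frac2{1+w}=1+\frac{1-w}{1+w}$, it follows that $\operatorname{Re}\Psi\ge n/(n+1)$. By continuity, $\Psi$ has no zero in the closed disc.

Now let $|w|\le1$ and $w\ne\pm1$. If the polynomial $(1-u^n)Y(u)$ is nonzero at $u$, then (12) shows that $C_0(w)\ne0$. If it vanishes, then $u^n\ne1$, because $Y$ has simple poles at the nontrivial $n$-th roots of unity. In that case $Y(u)=0$, and the right side of (12) equals $(1+w)(1-u^n)\ne0$.

Finally, $\Psi$ has simple poles at $w=\pm1$, with $\Psi\sim1/((n+1)(1+w))$ at $-1$. Thus $C_0$ has a double zero at $-1$ and a simple zero at $1$, as required.

**Assumption 2.** Suppose a variation $(\dot a_0,\dot a_e,\dot a_o)$ leaves $C(1)$ and $C(-1)$ unchanged. Separating even and odd powers gives $\dot a_o=0$ and $\dot a_0=-(n_e-1)\dot a_e$. The variation of $C'(-1)$ is then $-\dot a_e\sum_{\tau\text{ even}}\tau$. Since $L\ge3$, this vanishes only for the zero variation.

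**Assumption 3.** Insert $z_{t-\tau}=z_*+Z+(-1)^\tau X$ in (9). The $X$-dependence of the keys adds the same number to every score and drops out. Hence $g=\tanh\mathcal H-z_*$, where

$$\mathcal H(X,Z)=v_1X+(1+v_1Z)\tanh\Big(\theta+\big(\varsigma+q_1(X+Z)\big)(1+k_1Z)\Big).$$

The equalities $C_0(\mp1)=0$ give $D\mathcal H_X=-1$ and $D\mathcal H_Z=1$ at the origin. Differentiating again,

$$g_{XX}=-2D\chi(1-\chi^2)q_1^2-\frac{2z_*}D<0,$$

$$g_{XZ}=D(1-\chi^2)\,q_1\big[k_1+v_1-2\chi(q_1+\varsigma k_1)\big]+\frac{2z_*}D.$$

Let $\varsigma\to0$ with (11) fixed. By (10), $v_1$ stays bounded and $q_1$ tends to a negative limit. Moreover,

$$D(1-\chi^2)\,\varsigma k_1=(1-\chi)n_ea_e+(1+\chi)n_oa_o$$

tends to a positive limit. Thus $k_1\to+\infty$ and $g_{XZ}\to-\infty$. Assumption 3 holds for any sufficiently small fixed $\varsigma$.

Lemma 2 now gives a chaotic trapping region for (9). By Proposition 1, we may perturb $q(0),k(0),v(0)$ to be nonzero. Lemmas 3 and 1 then prove (a) for all $M\ge1$ and $L\ge3$.

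### D.2 Removing the positional encoding

Let $M\ge2$ and $L\ge3$. Take the recurrence from D.1, with its trapping region so close to $z_*$ that $\sum_\tau(-1)^\tau\pi_\tau\ge\chi/2$ along all its orbits.

Introduce a second variable $c$, and multiply the constant terms of $q,k,v$ by $c$. Give $v$ the second component $\lambda c$, where $\lambda>0$. All three functions are now linear in $(z,c)$. Writing $c=\tanh(\lambda y)$, we have

$$y_{t+1}=\sum_\tau(-1)^\tau\pi_\tau\tanh(\lambda y_{t-\tau}).$$

As $\lambda\to\infty$, the function $\tanh(\lambda y)$ tends to $1$ in $C^1$ on $[\chi/4,2]$. The limiting map is the recurrence of D.1, with passive coordinates $y_{t+1}=\sum_\tau(-1)^\tau\pi_\tau\in[\chi/2,1]$.

Lemma 1 and Proposition 1 give a chaotic trapping region for large $\lambda$. Case 2 of Lemma 3 realises it with $\epsilon=0$.

### D.3 Two tokens and $M\ge2$

For $L=2$, the argument of $\tanh$ in (9) is

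$$v(z_t)-\pi_1\big(v(z_t)+v(z_{t-1})\big),\qquad\frac{\pi_1}{1-\pi_1}=e^{-q(z_t)(k(z_t)+k(z_{t-1}))}. \tag{13}$$

Fix $h_*>0$, and put $z_*=\tanh h_*$ and $D=1-z_*^2$. Take $r=2$ and write the two variables as $(u,z)$. For small $b\ne0$ and small $\delta>0$, define

$$J=-\frac{bM}{z_*},\qquad J'=\frac{h_*+\delta/D-b(M-2)}{z_*},\qquad v(u,z)=\Big(bM+Jz,\ \ b(M-2)+J'z+\frac u{DJ}\Big).$$

Then $v(0,z_*)=(0,h_*+\delta/D)$. Fix $b$ so small that $\theta:=\lim_{\delta\to0}DJ'$ is positive.

Rescale by $z=z_*+\delta x$ and $u=\delta Jy$. With $\lambda=\log(2Dh_*/\delta)$, choose

$$q=\lambda+l_0x+(l_1-l_2)y,\qquad k=\tfrac12+l_2y/\lambda.$$

The product in the exponent of (13) is then $\lambda+l+O(1/\lambda)$, where $l=l_0x_t+l_1y_t+l_2y_{t-1}$. As $\delta\to0$, the map converges in $C^1$ on bounded sets to

$$y_{t+1}=x_t,\qquad x_{t+1}=\theta x_t+y_t+1-e^{-l}.$$

The stored coordinate $x_{t-1}$ is passive. On $(x_t,y_t,y_{t-1})$, this is a scalar recurrence of order three with linear coefficients $(\theta+l_0,\,1+l_1,\,l_2)$. These are free, which gives assumption 2 of Lemma 2.

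At $(l_0,l_1,l_2)=(-1-\theta,0,1)$ we have $C_0=(1+w)^2(1-w)$. On the windows defining $g$ we have $l=-\theta(X+Z)$, so $g_{XX}=g_{XZ}=-\theta^2$. Lemma 2 applies to the limiting recurrence.

Lemma 1 and Proposition 1 transfer its trapping region to small $\delta>0$. The constant terms of $q$ and $k$ are nonzero for small $\delta$, so case 1 of Lemma 3 completes the proof of (a). ∎

### D.4 Two tokens and one feature

We use the main theorem of [14].

**Theorem B** (Berger). *If $B(\xi,y,p)$ has sufficiently small $C^2$ norm on $[-3,3]^3$, then for a set of $p$ of positive Lebesgue measure the map*

$$(\xi,y)\mapsto(\xi^2+p,0)+B(\xi,y,p)$$

*has a physical SRB measure in $[-3,3]^2$ with a positive Lyapunov exponent.*

Take $r=1$, keep $h_*,z_*,D$ from D.3, and write $z=z_*+\delta x$. For large $a$, choose

$$k=\tfrac12,\qquad q=\log\frac{2Dh_*}{a\delta}-x,\qquad v=\Big(1+\frac{\delta\mu}{Dh_*}\Big)\Big(h_*+\frac aD(z-z_*)\Big).$$

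Lemma 3 applies for large $a$ and small $\delta$. Varying $\mu$ only multiplies $v$ by a constant, so it amounts to varying $\beta$ affinely with all other parameters fixed. By (13),

$$x_{t+1}=\mu+a\,(x_t-e^{x_t})+O(\delta),$$

in $C^2$ on bounded sets of $(x_t,x_{t-1},\mu)$. Put $x=-2\xi/a$, $p=a(a-\mu)/2$ and $y_t=\vartheta\xi_{t-1}$. The map becomes

$$(\xi,y)\mapsto\big(\xi^2+p+O(1/a)+O_{a,\vartheta}(\delta),\ \vartheta\xi\big),$$

with remainders in $C^2([-3,3]^3)$. Choose $a$ large, then $\vartheta$ small, then $\delta$ small. Theorem B proves (b). ∎

### D.5 Absence of chaos

If $M=L=1$, then $F$ is a bounded monotone map of the line. Every orbit converges to a cycle of period one or two.

Now let $M=1$ and $\gamma=0$. The variables $u_t=\tanh(\beta A_{t-1})$ obey

$$u_{t+1}=\tanh\Big(b\sum_{\tau=0}^{L-1}u_{t-\tau}+c_{t+1}\Big)$$

for a constant $b$. The positional term $c_t$ vanishes for even $L$ and has period two for odd $L$. In both cases $c_{t+L+1}=c_t$.

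We use a Lyapunov function of the kind introduced for delayed networks in [17]. With $I(u)=\int_0^u\operatorname{artanh}$, put

$$\mathcal E_t=\sum_{j=t-L}^t\big(I(u_j)-c_ju_j\big)-b\sum_{t-L\le i<j\le t}u_iu_j.$$

Passing from $\mathcal E_t$ to $\mathcal E_{t+1}$ replaces $u_{t-L}$ by $u_{t+1}$, which is the minimiser in that variable. Since $I''\ge1$,

$$\mathcal E_t-\mathcal E_{t+1}\ge\tfrac12(u_{t+1}-u_{t-L})^2.$$

As $\mathcal E_t$ is bounded, $u_{t+L+1}-u_t\to0$. Because $\tanh h_t=p_tu_t$, all limit points of $F$ have period dividing $2(L+1)$.

In both cases, every invariant measure is carried by periodic points, by Poincaré recurrence. The variational principle gives zero topological entropy. ∎

## E Appendix. Proof of Theorem 2.

**Part (a).** Given the past, each semantic overlap is an average of $N$ independent signs. By Hoeffding's inequality and a union bound, with the stated probability all $3MT$ overlaps lie within $\zeta$ of their conditional means.

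Suppose two windows of overlaps differ by at most $e$ in the maximum norm. Their scores differ by at most $2\gamma Me$, so their attention weights differ by at most $4\gamma Me$ in $\ell^1$. Their attention values therefore differ by at most $(1+4\gamma M)e$, and the next conditional means by at most $\Gamma e$. The next error is at most $\Gamma e+\zeta$, and induction proves the claim.

**Part (b).** Replace $G$ by a power so that $n\ge L$. Let $U'\subset U$ be a compact neighbourhood of $G(\overline U)$, and take $\delta_0,\mathcal N$ from Proposition 1. We choose $\eta,\delta$ small and then $N$ large. Since $h_{t+1}=p_{t+1}\beta A_t$, it suffices to treat forecasts $a_t$ of $h_t$. Write $\mathbf a_t$ for the corresponding windows.

*Confinement.* Put $\zeta_t=s_t-\varphi(h_t)$. Every class has size proportional to $N$, so Hoeffding's inequality gives

$$\mathbb P\big(|\zeta_t|_\infty>\eta\text{ for some }1\le t\le T\big)\le CTe^{-c_1N}. \tag{14}$$

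While $|\zeta_t|_\infty\le\eta$, the windows evolve by (4) with $\rho_N$ in place of $\rho$ and $\varphi+\zeta_t$ in place of $\varphi$. Compositions of $n$ such maps belong to $\mathcal N$. Hence $\mathbf h_{jn}\in U$, and $\mathbf h_{jn}$ is close to $G(\overline U)$ for $j\ge1$. This proves the confinement statement.

*One block.* Let $j_N=\lceil C_1\log N\rceil$ and $T_N=(j_N+1)n$, with $C_1$ to be chosen. Let $\Omega$ be the event that $|\zeta_t|_\infty\le\eta$ and $|h_t-a_t|\le\delta$ for $1\le t\le T_N$. We claim that, uniformly over admissible prompts and forecasts,

$$\mathbb P(\Omega)\le N^{-1/3}. \tag{15}$$

We may assume that $\Omega$ is nonempty. Then the ball $\mathcal B$ of radius $\delta$ about $\mathbf a_n$ lies in $U'$.

Consider a Gaussian chain with the same prompt, defined by

$$\tilde s_{\kappa,t}=\varphi_\kappa(\tilde h_t)+\sqrt{\frac{1-\varphi_\kappa(\tilde h_t)^2}{N_\kappa}}\;g_{\kappa,t},\qquad\tilde h_{t+1}=H_{\rho_N}(\tilde s_t,\dots,\tilde s_{t-L+1}),$$

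where the $g_{\kappa,t}$ are independent standard normal variables.

A binomial law with $m$ trials is within $O(m^{-1/2})$ in total variation of the rounded normal law with the same mean and variance [18]. This is uniform for success probabilities in a compact subset of $(0,1)$. Changing the success probability by $O(1/m)$ costs the same order.

If $s$ is the lattice rounding of $\tilde s$ on the last $L$ steps, the next fields differ by $O(1/N)$. They are bounded, since $|h_t|_\infty\le\beta$. We can therefore couple the chains so that $s_t$ is the rounding of $\tilde s_t$ throughout the block, except with probability $O(T_NN^{-1/2})$. It remains to bound the probability of the event $\tilde\Omega$ defined for the Gaussian chain with tolerances $2\eta$ and $2\delta$.

Condition on the $g_t$ with $t\le n-L$ and with $t>n$. On $\tilde\Omega$, the later ones satisfy $|g_t|\le C\eta\sqrt N$. The window $\mathbf s=(\tilde s_n,\dots,\tilde s_{n-L+1})$ has conditional density at most $N^{C_2}$ on this event, where $C_2$ depends only on $M$ and $L$.

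The event $\tilde\Omega$ forces $\mathbf s\in\mathcal S$, where $\mathcal S$ is the set of windows within $C(\eta+\delta)$ of $\varphi(\mathbf a_n)$ whose continuation stays within $2\delta$ of the forecast until time $T_N$. Here $\varphi$ acts on each entry of a window. By translation invariance and Fubini's theorem,

$$\operatorname{Vol}(\mathcal B)\operatorname{Vol}(\mathcal S)=\int\operatorname{Vol}\{\mathbf y\in\mathcal B:\varphi(\mathbf y)+\boldsymbol\zeta\in\mathcal S\}\,d\boldsymbol\zeta. \tag{16}$$

The integrand vanishes unless $|\boldsymbol\zeta|=O(\eta+\delta)$.

Fix such a $\boldsymbol\zeta$, and regard $\mathbf y$ as the window of fields at time $n$. Its continuation is given by (4), with $\rho_N$ in place of $\rho$ and each occurrence of $\varphi$ replaced by a function within $O(\eta+\delta)$ of it in $C^1$. The windows at times $2n,\dots,T_N$ are therefore images of $\mathbf y$ under maps in $\mathcal N$.

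Any two points counted in the integrand have orbits within $O(\delta)\le\delta_0$ of each other at these times. By (6), the integrand is at most $C2^{-j_N}$. Thus

$$\mathbb P(\tilde\Omega)\le CN^{C_2}2^{-j_N}\le N^{-1}$$

for large $C_1$. Adding the coupling error proves (15).

*Many blocks.* As long as $|\zeta_t|_\infty\le\eta$, the last $L$ tokens of each block form an admissible prompt for the next. Applying (15) successively and adding (14),

$$\mathbb P\Big(\max_{1\le t\le T}|h_t-a_t|\le\delta\Big)\le N^{-\lfloor T/T_N\rfloor/3}+CTe^{-c_1N}\le N^{1/3}e^{-c_2T}+CTe^{-c_1N}.$$

Here $c_2>0$ is independent of $N$, because $T_N=O(\log N)$. This gives (7) for $T\le N$, after decreasing $c$ and rescaling $\delta$ by $\beta$. For $T>N$, it follows because the event decreases with $T$. ∎
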